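\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\iV}{\mathcal{V}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\subjclass[2020]{42A45 (Primary) 37A44, 26A45 (Secondary)}
\title[Short proofs of variation estimates]{Short proofs of the variation estimates for averages along primes and polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{variation norm, ergodic averages, prime numbers}
\begin{abstract}
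We give short proofs of Zorin-Kranich's $q$-variation inequalities, $q>2$, on $\ell^p$ for averages along primes ($1<p<\infty$) and along the moment curve in $\Z^d$ ($|1/p-1/2|<1/(2d+2)$).
The first is deduced directly from the inequality for Ces\`aro averages and Davenport's estimate for the M\"obius function.
The second needs neither Bourgain's multi-frequency lemma nor the Ionescu--Wainger theorem.
\end{abstract}
\maketitle

\section{Introduction}
The pointwise ergodic theorems along polynomials and primes are due to Bourgain \cite{Bou88a,Bou88b,Bou89} and Wierdl \cite{Wie88}.
Zorin-Kranich \cite{ZK15} gave them the following quantitative form, and the purpose of this note is to prove his two theorems more simply.
The norms $\iV^q$ are defined in \textsection\ref{sec:var}.

\begin{theorem}
\label{thm:primes}
Write $\Lambda$ for the von Mangoldt function and put
\begin{equation}
\label{eq:K-primes}
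K_N=\frac1N\sum_{n\le N}\Lambda(n)\delta_n.
\end{equation}
If $1<p<\infty$ and $q>2$, then
\[
\big\|\|K_N*f\|_{\iV^q_{N\in\N}}\big\|_{\ell^p(\Z)}\lesssim_{p,q}\|f\|_{\ell^p(\Z)}.
\]
\end{theorem}

\begin{theorem}
\label{thm:poly}
For $d\ge1$ write $\gamma(t)=(t,t^2,\dots,t^d)$ and put
\begin{equation}
\label{eq:K-poly}
K_N=\frac1N\sum_{n\le N}\delta_{\gamma(n)}.
\end{equation}
If $\big|\frac1p-\frac12\big|<\frac1{2(d+1)}$ and $q>2$, then
\[
\big\|\|K_N*f\|_{\iV^q_{N\in\N}}\big\|_{\ell^p(\Z^d)}\lesssim_{d,p,q}\|f\|_{\ell^p(\Z^d)}.
\]
\end{theorem}

The original proofs rest on a variational form of Bourgain's multi-frequency lemma, obtained by the method of \cite{NOT10}.
Mirek, Trojan, and Zorin-Kranich \cite{MTZ17} removed that lemma from the proof of Theorem~\ref{thm:primes}, and theirs is the simplest earlier proof known to us.
It approximates $\widehat{K_N}$ by a sum of multipliers localized at the rationals, checks the approximation on major and minor arcs, and transfers a variation inequality from $\R$ to arithmetic progressions.
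Theorem~\ref{thm:poly} was extended to $1<p<\infty$ by Mirek, Stein, and Trojan \cite{MST17}.
Their proof and the later treatments \cite{MSZ20,Mir26} depend on the Ionescu--Wainger multiplier theorem \cite{IW06}.
We do not recover that extension.

Our proof of Theorem~\ref{thm:primes} takes place on $\Z$ and uses no asymptotic formula for $\widehat{K_N}$, no smooth cutoffs, and no transference.
The identity $\Lambda(n)=-\sum_{m\mid n}\mu(m)\log m$ writes $K_N$ exactly as a linear combination of averages along the progressions $m\Z$.
The terms with $m\approx2^s$ contribute $O(s)$ on $\ell^p$ by the triangle inequality, and we show that they contribute $O(s^{-B})$ on $\ell^2$ for every $B$.
Interpolation finishes the proof.
The only arithmetic input is Davenport's estimate, which takes the place of the Siegel--Walfisz and Vinogradov theorems quoted in \cite{ZK15,MTZ17} and is of the same depth.

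For Theorem~\ref{thm:poly} we keep, at time $N$, only the frequencies whose denominator divides a single factorial $Q\le N^{1/10}$.
The resulting multiplier is periodic and easy to estimate.
On the block of times that share the same $Q$, the variation of the remainder has size about $(\log Q)^{-1/d}$ on $\ell^2$, and it is trivially $O(\log Q)$ on every $\ell^p$.
These two bounds interpolate to exactly the required range of $p$.

Several ingredients are borrowed.
The reduction to a subexponential sequence of times (Lemma~\ref{lem:short}) is from \cite{ZK15}.
Cuny and Weber \cite{CW17} used divisor sums to reduce weighted ergodic averages to averages along progressions when the coefficients are absolutely summable, which fails for $\Lambda$; they also applied Davenport's estimate to M\"obius weights.
Estimating the large divisors in the formula for $\Lambda$ by Davenport's theorem is standard in number theory \cite[Chapter 19]{IK04}.
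The use of the Cauchy--Schwarz inequality over denominators in Proposition~\ref{prop:primes-l2} goes back to Bourgain, see \cite[\textsection 2]{MTZ17}.
Lemma~\ref{lem:transfer} is a form of the sampling principle of Magyar, Stein, and Wainger \cite{MSW02}.
The idea of replacing the multi-frequency lemma by periodicity and a Rademacher--Menshov inequality (cf.\ \cite{LL12}) is due to Mirek and Trojan \cite{MT16}.
We prove each of these in the form in which it is needed.
What appears to be new is the $\ell^2$ variation estimate for dyadic blocks of the divisor sum, and the observation that the trivial $\ell^p$ bound for the remainder suffices in Theorem~\ref{thm:poly}.

As in \cite{ZK15}, both theorems pass to $\sigma$-finite measure-preserving systems by Calder\'on's principle \cite{Cal68}.

\section{Variation norms}
\label{sec:var}
We fix $2<q<\infty$.
Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $d$ and on the exponents $p,q,\epsilon,\delta,\kappa,\tau,B$, but on no other parameter.
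We write $e(t)=e^{2\pi it}$ and $\widehat k(\alpha)=\sum_xk(x)e(\alpha\cdot x)$, with the same sign convention on $\R^d$.

\subsection{Elementary properties}
For $I\subset\R$ and complex numbers $(c_t)_{t\in I}$ let
\[
\|c_t\|_{\iV^q_{t\in I}}^q=\sup_{t\in I}|c_t|^q+\sup_{t_0<\dots<t_J\text{ in }I}\ \sum_{j=1}^J|c_{t_j}-c_{t_{j-1}}|^q.
\]
The product rule for differences gives $\|c_tc'_t\|_{\iV^q}\lesssim\|c_t\|_{\iV^q}\|c'_t\|_{\iV^q}$.
If $I$ is partitioned into order intervals $I_j$, then
\begin{equation}
\label{eq:split}
\|c_t\|_{\iV^q_{t\in I}}\lesssim\Big(\sum_j\|c_t\|^q_{\iV^q_{t\in I_j}}\Big)^{1/q}.
\end{equation}
Indeed, an increment that joins two different intervals is bounded by the sum of the two suprema, and each interval occurs in at most two such increments.
In particular, extension by zero from an interval costs only a constant factor.

For a family of convolution operators on $\Z^d$ with kernels $k_N$ we abbreviate
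\[
\V_p(k_N;I)=\sup_{\|f\|_{\ell^p}\le1}\big\|\|k_N*f\|_{\iV^q_{N\in I}}\big\|_{\ell^p}.
\]
This quantity is subadditive in the kernels, and by Plancherel's theorem
\begin{equation}
\label{eq:crude}
\V_2(k_N;I)\lesssim\sum_{N\in I}\|\widehat{k_N}\|_\infty.
\end{equation}
If $|1-2/p|<\tau<1$, then $\frac1p=\frac{1-\tau}2+\frac\tau{p_0}$ for some $1<p_0<\infty$, and
\begin{equation}
\label{eq:interpolation}
\V_p(k_N;I)\le\V_2(k_N;I)^{1-\tau}\,\V_{p_0}(k_N;I)^{\tau}.
\end{equation}
To see this, reduce to finite $I$, choose a linear functional of norm one on $\iV^q$ at each point of $\Z^d$, and apply the Riesz--Thorin theorem to the resulting linear operator.

\subsection{Short variation}
For $0<\epsilon<1$ let $t_j=2^{j^\epsilon}$ and $Z=\{\lceil t_j\rceil:j\ge0\}$.
Then
\begin{equation}
\label{eq:Z}
|Z\cap[1,Y]|\lesssim(\log Y)^{1/\epsilon}\quad(Y\ge2),
\qquad
\sum_{N\in Z}N^{-\delta}<\infty\quad(\delta>0).
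\end{equation}

\begin{lemma}[cf.\ \cite{ZK15}]
\label{lem:short}
Let $K_N$ be given by \eqref{eq:K-primes} or \eqref{eq:K-poly}, let $1<p<\infty$, and suppose $(1-2\epsilon)\min(p,2)>1$.
Then $\V_p(K_N;\N)\lesssim\V_p(K_N;Z)+1$.
\end{lemma}
\begin{proof}
For $N\in I_j=\N\cap[t_j,t_{j+1})$ put $N'=\lceil t_j\rceil=\min I_j$.
Then $\V_p(K_{N'};\N)\le\V_p(K_N;Z)$.
With $r=\min(p,2)$ we obtain from \eqref{eq:split}
\[
\|(K_N-K_{N'})*f\|_{\iV^q_{N\in\N}}\lesssim\Big(\sum_jg_j^r\Big)^{1/r},
\qquad
g_j=\sum_{N:\,N-1,N\in I_j}|(K_N-K_{N-1})*f|.
\]
For both kernels $\|K_N-K_{N-1}\|_{\ell^1}\lesssim N^{-1}\log N$ when $N\ge2$, so
\[
\|g_j\|_{\ell^p}\lesssim\log(t_{j+1})\log(t_{j+1}/t_j)\|f\|_{\ell^p}\lesssim(j+1)^{2\epsilon-1}\|f\|_{\ell^p}.
\]
The $r$-th powers of these bounds are summable, and Minkowski's inequality in $\ell^{p/r}$ gives the claim.
\end{proof}

In proving either theorem we fix $\epsilon$ according to this lemma, and it remains to bound $\V_p(K_N;Z)$.
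From now on only the properties \eqref{eq:Z} of $Z$ are used.

\section{Fourier multipliers on $\Z^d$}
\label{sec:multipliers}
This section is needed only for Theorem~\ref{thm:poly}.
Define measures $\sigma_t$ on $\R^d$ by $\int F\dif\sigma_t=\frac1t\int_0^tF(\gamma(u))\dif u$, and write $|\beta|_t=\max_{1\le j\le d}|\beta_j|t^j$.
We quote the van der Corput estimate \cite[Theorem 7.3]{Vau97}
\begin{equation}
\label{eq:vdC}
|\widehat{\sigma_t}(\beta)|\lesssim|\beta|_t^{-1/d}
\end{equation}
and the Euclidean variation inequality of Jones, Seeger, and Wright \cite[remark after Theorem 1.5, and Lemma 2.1]{JSW08}
\begin{equation}
\label{eq:JSW}
\big\|\|\sigma_N*F\|_{\iV^q_{N\in\N}}\big\|_{L^p(\R^d)}\lesssim\|F\|_{L^p(\R^d)},\qquad1<p<\infty.
\end{equation}

\subsection{Periodic multipliers}
Fix a Schwartz function $\eta\ge0$ on $\R^d$ with $\int\eta=1$ and $\supp\widehat\eta\subset(-\frac12,\frac12)^d$, and let $\eta_Q=Q^{-d}\eta(\cdot/Q)$.

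\begin{lemma}[cf.\ \cite{MSW02}]
\label{lem:transfer}
Given $Q\in\N$ and a $\Z^d$-periodic function $c$ on $Q^{-1}\Z^d$, define kernels $L^c_N$ on $\Z^d$ by
\[
\widehat{L^c_N}(\alpha)=\sum_{\theta\in Q^{-1}\Z^d}c(\theta)\,\widehat{\sigma_N}(\alpha-\theta)\,\widehat\eta(Q(\alpha-\theta))^2.
\]
\begin{enumerate}
\item If $c$ is a convex combination of the characters $\theta\mapsto e(\theta\cdot y)$, $y\in\Z^d$, then $\V_p(L^c_N;\N)\lesssim1$ for $1<p<\infty$.
\item For every $c$ we have $\V_2(L^c_N;\N)\lesssim\max|c|$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we may take $c(\theta)=e(\theta\cdot y)$.
By Poisson summation
\[
L_N^c=Q^d\,1_{y+Q\Z^d}\cdot(\eta_Q*\sigma_N*\eta_Q),
\qquad
\sum_{x\in Q\Z^d}Q^d\eta_Q(u-x)=1\quad(u\in\R^d).
\]
Convolution with $L^c_N$ permutes the cosets of $Q\Z^d$, so we may assume that $f$ is supported on one coset $H$.
Put
\[
F=\sum_{x\in H}f(x)Q^d\eta_Q(\cdot-x),\qquad G=\|\sigma_N*F\|_{\iV^q_{N\in\N}}.
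\]
Then $L_N^c*f=1_{y+H}\cdot(\eta_Q*\sigma_N*F)$, which has variation norm at most $1_{y+H}\cdot(\eta_Q*G)$.
Jensen's inequality, \eqref{eq:JSW}, and Jensen's inequality again give
\[
\|\eta_Q*G\|_{\ell^p(y+H)}^p\le Q^{-d}\|G\|_{L^p}^p\lesssim Q^{-d}\|F\|_{L^p}^p\le\|f\|_{\ell^p}^p.
\]

The summands in $\widehat{L^c_N}$ have disjoint supports.
Hence $\widehat{L^c_N}$ is the product of $\widehat{L^1_N}$ and a multiplier that is independent of $N$ and bounded by $\max|c|$.
Thus (2) follows from (1).
\end{proof}

\subsection{Arbitrary frequencies and few times}
\begin{lemma}
\label{lem:RM}
Let $I\subset\N$ have at most $2^n$ elements, $n\in\N$, and suppose $\widehat{k_N}(\alpha)=c(\alpha)\widehat{\sigma_N}(\beta(\alpha))$ on $[0,1)^d$, where $c$ and $\beta$ are measurable and independent of $N$.
Then $\V_2(k_N;I)\lesssim n^{3/2}\|c\|_\infty$.
\end{lemma}
\begin{proof}
We first show that for $\beta\in\R^d$ and $0<u_0\le\dots\le u_J$ with $J\le2^n$
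\begin{equation}
\label{eq:increments}
\sum_{j=1}^J|\widehat{\sigma_{u_j}}(\beta)-\widehat{\sigma_{u_{j-1}}}(\beta)|^2
\le2\sum_{j=1}^J|\widehat{\sigma_{u_j}}(\beta)-\widehat{\sigma_{u_{j-1}}}(\beta)|\lesssim n.
\end{equation}
We may assume $\beta\ne0$ and choose $T$ with $|\beta|_T=1$.
For $t<2^{-n}T$ we have $\widehat{\sigma_t}(\beta)=1+O(2^{-n})$, and for $t>2^{dn}T$ we have $\widehat{\sigma_t}(\beta)=O(2^{-n})$ by \eqref{eq:vdC}.
In between, the total variation is $O(n)$, because $|\partial_t\widehat{\sigma_t}(\beta)|\le2/t$.
At most two increments join different ranges, and \eqref{eq:increments} follows.

List $I$, with repetitions, as $N_0\le\dots\le N_{2^n}$ and put $F_j=k_{N_j}*f$.
Every subinterval of $[0,2^n)$ with integer endpoints is a disjoint union of dyadic intervals, at most two of each length.
By the triangle inequality in $\ell^2$ this yields the Rademacher--Menshov inequality
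\[
\|F_j\|_{\iV^q_j}\lesssim|F_0|+\sum_{i=0}^n\Big(\sum_{l=1}^{2^{n-i}}|F_{l2^i}-F_{(l-1)2^i}|^2\Big)^{1/2}.
\]
By Plancherel's theorem and \eqref{eq:increments}, each of the $n+2$ terms has $\ell^2(\Z^d)$ norm $\lesssim n^{1/2}\|c\|_\infty\|f\|_{\ell^2}$.
\end{proof}

\section{Primes}
\label{sec:primes}
\subsection{Tools}
Let $\mu$ be the M\"obius function and let
\[
A_{m,N}=\frac mN\sum_{n\le N,\ m\mid n}\delta_n,
\]
so that $A_{1,N}$ is the Ces\`aro kernel.
We use two classical results.

\begin{theorem}[Jones, Kaufman, Rosenblatt, and Wierdl \cite{JKRW98}]
\label{thm:cesaro}
For $1<p<\infty$ we have $\V_p(A_{1,N};\N)<\infty$.
\end{theorem}

\begin{theorem}[Davenport \cite{Dav37}]
\label{thm:davenport}
For every $B>0$, uniformly in $\beta\in\R$ and $x\ge1$,
\[
\Big|\sum_{m\le x}\mu(m)e(m\beta)\Big|\lesssim x(\log2x)^{-B}.
\]
\end{theorem}

Theorem~\ref{thm:cesaro} implies that, uniformly in $m$,
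\begin{equation}
\label{eq:progressions}
\V_p(A_{m,N};\N)\lesssim1,\qquad1<p<\infty.
\end{equation}
Indeed, put $t=N/m$.
Then $A_{m,N}=0$ for $t<1$, while for $t\ge1$ the kernel $A_{m,N}$ acts on each coset of $m\Z$ as $\lfloor t\rfloor/t$ times the Ces\`aro average of length $\lfloor t\rfloor$.
The scalar factor has finite $\iV^q$ norm by \eqref{eq:split}, since $1-\lfloor t\rfloor/t$ is monotone with values in $[0,1/l]$ on each interval $[l,l+1)$.

\subsection{Decomposition of the kernel}
Let $K_N$ be given by \eqref{eq:K-primes}.
Since $\Lambda(n)=-\sum_{m\mid n}\mu(m)\log m$, we have
\begin{equation}
\label{eq:decomposition}
K_N=\sum_{s\ge1}K_{s,N},
\qquad
K_{s,N}=\sum_{2^{s-1}<m\le2^s}a_mA_{m,N},
\qquad
a_m=-\frac{\mu(m)\log m}m.
\end{equation}
For each $N$ only finitely many terms are non-zero.
The coefficients in $K_{s,N}$ satisfy $|a_m|\lesssim s2^{-s}$.

\begin{proposition}
\label{prop:primes-l2}
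For every $B>0$ we have $\V_2(K_{s,N};Z)\lesssim s^{-B}$.
\end{proposition}
\begin{proof}
Write $R=2^s$.
Theorem~\ref{thm:davenport} and partial summation, applied to the inner sum below, show that for all $N$, $\alpha$, and $B$
\begin{equation}
\label{eq:small}
|\widehat{K_{s,N}}(\alpha)|
\le\frac1N\sum_{l\le2N/R}\Big|\sum_{R/2<m\le\min(R,N/l)}\mu(m)\log(m)\,e(ml\alpha)\Big|
\lesssim s^{-B}.
\end{equation}
By \eqref{eq:crude} and \eqref{eq:Z}, the times $N\le R^4$ therefore contribute $O(s^{1/\epsilon-B})$.

We turn to the times $N>R^4$.
The fractions in $\R/\Z$ with denominator at most $R$ are $R^{-2}$-separated.
Let $\theta(\alpha)$ be one that is nearest to $\alpha$, and partition $\R/\Z$ into the sets $\Omega_b$, $b\le R$, on which $\theta(\alpha)$ has reduced denominator $b$.
Expanding $m1_{m\mid n}$ in characters and using $|\widehat{A_{1,N}}(\beta)|\le(N\dist(\beta,\Z))^{-1}$, we obtain for $\alpha\in\Omega_b$ and $m\le R$
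\[
\widehat{A_{m,N}}(\alpha)=\sum_{a=1}^m\widehat{A_{1,N}}\Big(\alpha-\frac am\Big)
=1_{b\mid m}\,\widehat{A_{1,N}}(\alpha-\theta(\alpha))+O(R^3/N).
\]
Comparison with the case $m=b$ shows that this equals $1_{b\mid m}\widehat{A_{b,N}}(\alpha)+O(R^3/N)$.
Hence
\begin{equation}
\label{eq:local}
\widehat{K_{s,N}}=c_b\widehat{A_{b,N}}+O(sR^3/N)\quad\text{on }\Omega_b,
\qquad
c_b=\sum_{R/2<m\le R,\ b\mid m}a_m.
\end{equation}
Evaluating at $\alpha=1/b$ and letting $N\to\infty$, we see from \eqref{eq:small} that $|c_b|\lesssim s^{-B}$.
Trivially $|c_b|\lesssim s/b$.
Multiplying these bounds gives $\sum_{b\le R}|c_b|^2\lesssim s^{2-B}$.

Define $f_b$ by $\widehat{f_b}=1_{\Omega_b}\widehat f$.
By \eqref{eq:progressions}, the Cauchy--Schwarz inequality, and orthogonality of the $f_b$, the main terms in \eqref{eq:local} satisfy
\[
\Big\|\Big\|\sum_{b\le R}c_bA_{b,N}*f_b\Big\|_{\iV^q_{N\in\N}}\Big\|_{\ell^2}
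\lesssim\sum_{b\le R}|c_b|\,\|f_b\|_{\ell^2}
\lesssim s^{1-B/2}\|f\|_{\ell^2}.
\]
By \eqref{eq:crude} and \eqref{eq:Z}, the error terms contribute at most a constant times
\[
\sum_{N\in Z,\ N>R^4}\frac{sR^3}N\le sR^{-1/2}\sum_{N\in Z}N^{-1/8}\lesssim s2^{-s/2}.
\]
Since $B$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
By \eqref{eq:progressions} and the triangle inequality, $\V_{p_0}(K_{s,N};Z)\lesssim s$ for every $1<p_0<\infty$.
Interpolating with Proposition~\ref{prop:primes-l2} for large $B$ by means of \eqref{eq:interpolation}, we get $\V_p(K_{s,N};Z)\lesssim s^{-2}$.
Now sum over $s$ in \eqref{eq:decomposition} and apply Lemma~\ref{lem:short}.
\end{proof}

\section{Polynomials}
\label{sec:poly}
Here $K_N$ is the kernel \eqref{eq:K-poly}.
The exponent $\delta=\delta(d)>0$ is fixed and sufficiently small, whereas estimates involving $\kappa$ are asserted for every $\kappa>0$.

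\subsection{Estimates for trigonometric sums}
The \emph{height} $h(\theta)$ of $\theta\in\Q^d$ is the least common denominator of its coordinates.
Let $S(\theta)$ be the mean value of the periodic sequence $n\mapsto e(\theta\cdot\gamma(n))$.
We call $\theta$ \emph{$N$-close} to $\alpha\in\R^d$ if
\[
h(\theta)\le N^{1/10}\quad\text{and}\quad|\alpha-\theta|_N\le N^{1/10}.
\]
We quote Hua's bound for complete sums (\cite{Hua40}, see also \cite[Theorem 7.1]{Vau97})
\begin{equation}
\label{eq:hua}
|S(\theta)|\lesssim h(\theta)^{-1/d+\kappa}
\end{equation}
and the Weyl--Vinogradov minor arc estimate
\begin{equation}
\label{eq:weyl}
|\widehat{K_N}(\alpha)|\lesssim N^{-\delta}\quad\text{if no $\theta$ is $N$-close to }\alpha.
\end{equation}
For $d\ge2$ the latter is contained in \cite[Theorem 1.6]{Woo12}, and for $d=1$ it is the bound for a geometric sum.
The value of $\delta$ plays no role.

We also have
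\begin{align}
S(\theta)\widehat{\sigma_N}(\alpha-\theta)&=\widehat{K_N}(\alpha)+O(N^{-4/5})&&\text{if $\theta$ is $N$-close to }\alpha,\label{eq:close}\\
S(\theta)\widehat{\sigma_N}(\alpha-\theta)&=O(N^{-\delta})&&\text{otherwise.}\label{eq:far}
\end{align}
The second estimate follows from \eqref{eq:hua} and \eqref{eq:vdC}.
For the first, note that $t\mapsto e((\alpha-\theta)\cdot\gamma(t))$ has total variation $O(N^{1/10})$ on $[0,N]$.
Its sum over a residue class modulo $h(\theta)$ in $[1,N]$ is therefore $Nh(\theta)^{-1}\widehat{\sigma_N}(\alpha-\theta)+O(N^{1/10})$.
There are at most $N^{1/10}$ classes, and $e(\theta\cdot\gamma(n))$ is constant on each of them.

\subsection{Approximation of the kernel}
For $k\ge1$ let
\[
Q_k=(2^{k+1})!,\qquad\Gamma_k=Q_k^{-1}\Z^d,\qquad Z_k=Z\cap[Q_k^{10},Q_{k+1}^{10}),
\]
and let $\Gamma_0=\emptyset$.
Then $\log Q_k\lesssim k2^k$, so $|Z_k|\le2^{O(k)}$ by \eqref{eq:Z}.
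Also $Q_{k+1}\le Q_k^4$, because $\binom{2n}n\le4^n\le(n!)^2$ for $n\ge4$.
For $k\ge2$ the lattice $\Gamma_{k-1}$ contains every point of height at most $2^k$, so \eqref{eq:hua} gives, for all $k\geq 1$,
\begin{equation}
\label{eq:S}
|S(\theta)|\lesssim2^{-k(1/d-\kappa)},\qquad\theta\in\Q^d\setminus\Gamma_{k-1}.
\end{equation}
Define kernels $L_{k,N}$ and $E_{k,N}$ by
\[
\widehat{L_{k,N}}(\alpha)=\sum_{\theta\in\Gamma_k\setminus\Gamma_{k-1}}S(\theta)\,\widehat{\sigma_N}(\alpha-\theta)\,\widehat\eta(Q_k(\alpha-\theta))^2,
\qquad
E_{k,N}=K_N-\sum_{j=1}^kL_{j,N}.
\]

\begin{lemma}
\label{lem:main-term}
We have $\V_2(L_{k,N};Z)\lesssim2^{-k(1/d-\kappa)}$, and $\V_p(L_{k,N};Z)\lesssim1$ for $1<p<\infty$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:transfer} with $Q=Q_k$ and $c=S-S1_{\Gamma_{k-1}}$.
The first bound follows from \eqref{eq:S}.
On $\Gamma_k$ the function $S$ is the average of the characters $e(\theta\cdot\gamma(n))$ over $1\le n\le Q_k$.
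For $k\ge2$ the function $1_{\Gamma_{k-1}}$ is the average of $e(\theta\cdot y)$ over $y\in Q_{k-1}\Z^d/Q_k\Z^d$.
So $S$ and, for $k\ge2$, $S1_{\Gamma_{k-1}}$ are convex combinations of characters, which gives the second bound.
\end{proof}

\begin{lemma}
\label{lem:remainder}
We have $\V_2(E_{k,N};Z_k)\lesssim2^{-k(1/d-\kappa)}$, and $\V_p(E_{k,N};Z_k)\lesssim k2^k$ for $1<p<\infty$.
\end{lemma}
\begin{proof}
The second bound follows from Lemma~\ref{lem:main-term} and the trivial estimate
\[
\V_p(K_N;Z_k)\lesssim1+\sum_{2\le N<Q_{k+1}^{10}}\|K_N-K_{N-1}\|_{\ell^1}\lesssim\log Q_{k+1}.
\]

For the first bound, choose measurably a point $\theta(\alpha)$ of height at most $Q_{k+1}$ that is nearest to $\alpha\in[0,1)^d$ in the maximum norm.
The points of height at most $Q_{k+1}$ are $Q_k^{-8}$-separated.
If $N\in Z_k$, then a point that is $N$-close to $\alpha$ is among them and lies within $N^{-9/10}\le Q_k^{-9}$ of $\alpha$.
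Hence no point other than $\theta=\theta(\alpha)$ can be $N$-close to $\alpha$.
It follows that for all $N\in Z_k$
\begin{align*}
\widehat{K_N}(\alpha)&=S(\theta)\widehat{\sigma_N}(\alpha-\theta)+O(N^{-\delta}),\\
\sum_{j=1}^k\widehat{L_{j,N}}(\alpha)&=1_{\Gamma_k}(\theta)S(\theta)\widehat{\sigma_N}(\alpha-\theta)+O(kN^{-\delta}).
\end{align*}
Indeed, each $\widehat{L_{j,N}}(\alpha)$ has at most one non-zero summand, and summands indexed by points other than $\theta$ are $O(N^{-\delta})$ by \eqref{eq:far}.
If $\theta$ is $N$-close to $\alpha$, we use \eqref{eq:close} and $\widehat\eta(Q_j(\alpha-\theta))=1+O(N^{-4/5})$ for $j\le k$.
If it is not, then all the remaining terms are $O(N^{-\delta})$ by \eqref{eq:weyl} and \eqref{eq:far}.

Subtracting the two formulas and using \eqref{eq:S}, we obtain
\[
\widehat{E_{k,N}}(\alpha)=c(\alpha)\widehat{\sigma_N}(\alpha-\theta(\alpha))+O(kN^{-\delta}),
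\qquad
\|c\|_\infty\lesssim2^{-k(1/d-\kappa)},
\]
with $c$ independent of $N\in Z_k$.
Lemma~\ref{lem:RM}, \eqref{eq:crude}, and \eqref{eq:Z} now give
\[
\V_2(E_{k,N};Z_k)\lesssim k^{3/2}2^{-k(1/d-\kappa)}+kQ_k^{-5\delta}.
\]
This suffices, since $\kappa>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For $N\in Z$ we have
\[
K_N=1_{N<Q_1^{10}}K_N+\sum_{k\ge1}\big(1_{N\ge Q_k^{10}}L_{k,N}+1_{N\in Z_k}E_{k,N}\big).
\]
By the hypothesis on $p$ we can choose $\tau$ with $|1-2/p|<\tau<1/(d+1)$.
Lemmas \ref{lem:main-term} and \ref{lem:remainder}, together with \eqref{eq:split} and \eqref{eq:interpolation}, yield
\[
\V_p(K_N;Z)\lesssim1+\sum_{k\ge1}(k2^k)^\tau\,2^{-k(1/d-\kappa)(1-\tau)}.
\]
Since $\tau<(1-\tau)/d$, the series converges for small $\kappa$.
Lemma~\ref{lem:short} completes the proof.
\end{proof}

\end{document}
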